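\documentclass[aps,prd,twocolumn,amssymb,amsmath,nofootinbib]{revtex4-2}
\usepackage{slashed}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ah}{\hat a_\mu}
\newcommand{\mLE}{m_\mu^{LE}}

\begin{document}

\title{Di-Higgs and tri-Higgs signals of muon dipole moments\\ for an arbitrary sector of new leptons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The rates for $\mu^+\mu^-\to hh$ and $hhh$ are known to be tied to muon $g-2$ in five models, each containing one pair of vectorlike lepton multiplets. We determine this connection for an arbitrary sector of heavy leptons. A one-loop sum rule, valid to all orders in the Higgs vacuum expectation value, expresses $\ah=\Delta a_\mu+2im_\mu d_\mu/e$ through the couplings of the muon to one and two Higgs bosons and a single term due to doubly charged leptons. Without such leptons, every decoupling sector gives a di-Higgs cross section of $39\,{\rm ab}\times|\ah/10^{-9}|^2$, whatever its multiplicities, mass ratios and phases. With them, this signal can vanish at nonzero $\ah$, and we find all field contents that allow it. A chirality-conserving di-Higgs amplitude always survives, and it leads to an optimal bound on $|\ah|$ that holds for every vectorlike sector. For two Higgs doublets and no doubly charged leptons, the rates summed over scalar pairs and triples are at least $1/10$ and $1/4$ of the one-doublet predictions.
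\end{abstract}

\maketitle

\section{Introduction}

The dipole moments of the muon are sensitive to particles too heavy for any planned collider to produce. Vectorlike leptons that mix with the muon are a simple example, since their contributions, mediated by the bosons of the standard model (SM), are chirally enhanced~\cite{Kannike,Raval}. The magnetic moment now agrees with the SM, $\Delta a_\mu=(3.8\pm6.3)\times10^{-10}$~\cite{FNAL,WP25}, but contributions of order $10^{-9}$ remain allowed, and the electric dipole moment $d_\mu$ is far less constrained.

Dermisek, Hermanek and McGinnis showed that such a contribution fixes the rates for $\mu^+\mu^-\to hh$ and $hhh$ at a muon collider~\cite{DHM}. Their result applies at dimension six to five models with two new multiplets each. The rates are proportional to $(\Delta a_\mu/c)^2$, where $c$ depends on the model. The values of $c$ were later corrected to 1, 5 or 9, and the correlation was extended to $d_\mu$~\cite{Guedes,Ellipse,EFT}. Multi-Higgs production has since been related to the muon Yukawa coupling for mass operators of any dimension~\cite{Han,Multi,Celada}. The two-multiplet models have recently been surveyed in detail~\cite{Daberstiel}, and for one of them the correlation is known at next-to-leading order~\cite{OnShell,NLO}. These results leave open whether a dipole moment generated by a general set of new leptons implies a di-Higgs signal, and how large that signal must be.

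In this paper we answer this question at leading order in the loop expansion. We first derive a sum rule, Eq.~(\ref{eq:sumrule}), for any number of new leptons in any representations, with Dirac or Majorana masses and complex couplings. It does not expand in the Higgs vacuum expectation value (vev), and it shows that all model dependence for heavy leptons comes from doubly charged states. In their absence the prediction of Ref.~\cite{DHM} is universal. In their presence it can fail completely, and we identify the four minimal field contents for which this happens. We then obtain the statement that holds for every vectorlike sector, Eq.~(\ref{eq:sharp}), and show that it cannot be improved.

We also extend the argument to several Higgs doublets. In the type-II two Higgs doublet model (2HDM) the $hh$ rate at fixed $\Delta a_\mu$ falls as $1/\tan^4\beta$~\cite{DHM}. For leptons of charge at most one, we find that the rates summed over scalar final states have optimal lower bounds that depend only on the dipole moments and the number of doublets.

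\section{Brief Summary of the Models}

We collect the SM leptons and all new leptons in a vector $\psi$ of left-handed Weyl fields, on which $SU(2)$ acts with Hermitian generators $T_i$. The renormalizable mass and Yukawa terms are
\begin{equation}
\mathcal{L}\supset-\tfrac12\,\psi^T\cM(H)\,\psi+{\rm h.c.}
\end{equation}
The symmetric matrix $\cM(H)$ is the sum of a constant $\cM_0$ and terms linear in $H$ and $H^*$. Gauge invariance requires
\begin{equation}
\cM(e^{i\alpha\tau_i/2}H)=e^{-i\alpha T_i^T}\cM(H)\,e^{-i\alpha T_i}.
\label{eq:gauge}
\end{equation}
In unitary gauge $H=(0,\,v+h/\sqrt2)^T$ with $v=174$ GeV, and
\begin{equation}
\cM(H)=\cM+Yh/\sqrt2,\qquad \cM=\cM_0+vY .
\end{equation}

Let $\xi$ and $\chi$ be the unit vectors that represent the mass eigenstates $\mu_L$ and $\mu_R^c$, so that
\begin{equation}
\cM\xi=m_\mu\chi^*,\qquad \cM\chi=m_\mu\xi^* .
\label{eq:eigen}
\end{equation}
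In the mass basis a heavy lepton $F$ has components labeled $F$ and $\bar F$, with $\cM_{F\bar F}=M_F>0$. For a Majorana lepton $\bar F=F$. The Yukawa couplings of $\mu_L$ and $\mu_R$ to the singly charged heavy leptons are
\begin{equation}
\ell_F=(Y\xi)_{\bar F},\qquad r_F=(Y\chi)_F .
\end{equation}

The low energy interactions of interest are
\begin{align}
\mathcal{L}\supset&-\bar\mu_R\mu_L\left(\frac{\kappa m_\mu}{\sqrt2v}h+\frac{\lambda^{hh}}{2}h^2+\frac{\lambda^{hhh}}{6}h^3\right)\nonumber\\
&+\frac{e\,\ah}{4m_\mu}\,\bar\mu_R\sigma^{\nu\rho}\mu_LF_{\nu\rho}+{\rm h.c.},
\end{align}
where $\ah=\Delta a_\mu+2im_\mu d_\mu/e$. At tree level,
\begin{equation}
\kappa=\frac{v}{m_\mu}\chi^TY\xi,\qquad
\lambda^{hh}=-\sum_F\frac{\ell_Fr_F}{M_F}.
\label{eq:couplings}
\end{equation}

Throughout, scattering amplitudes are calculated at tree level and dipole moments at one loop. We neglect light neutrino masses, mixing of the muon with $e$ and $\tau$, and $m_h^2/s$. We also drop terms that are not chirally enhanced. If $\theta$ is the size of the mixing between the muon and the new leptons, these are of order $\theta^2m_\mu/v^2$ in $\lambda^{hh}$ and $\theta^2a_v$ in $\ah$, where
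\begin{equation}
a_v\equiv\frac{m_\mu^2}{16\pi^2v^2}=2.3\times10^{-9}.
\end{equation}
Precision electroweak data typically limit $\theta$ to $0.03$--$0.1$~\cite{Kannike,Guedes}.

Some results below refer to the \emph{decoupling limit}. By this we mean that $\cM_0$ gives mass to all new leptons, and that we keep the leading term as $\cM_0$ is scaled up at fixed couplings. We denote the lightest new mass by $M$.

\section{Di-Higgs and Tri-Higgs Signals}

We start from the known one-loop contribution of a lepton $F$ and a boson $B$ of charge $Q_B=-1-Q_F$~\cite{Leveille,Lavoura}. For scalar and vector interactions of the form $-B\bar F(y_LP_L+y_RP_R)\mu+{\rm h.c.}$ and $B_\nu\bar F\gamma^\nu(g_LP_L+g_RP_R)\mu+{\rm h.c.}$, we define, respectively,
\begin{equation}
k_{BF}=\frac{y_Ly_R^*}{M_F},\qquad k_{BF}=\frac{g_Lg_R^*M_F}{m_B^2}.
\end{equation}
The chirally enhanced terms in unitary gauge can then be written as
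\begin{equation}
\ah=\frac{m_\mu}{8\pi^2}\sum_{B,F}k_{BF}\!\int_0^1\!dz\,(z+Q_B)\frac{zx+\eta_B(1-z)}{zx+1-z},
\label{eq:loop}
\end{equation}
where $x=M_F^2/m_B^2$, $\eta_B=0$ for scalars, and $\eta_B=4$ for $W$ and $Z$. The factor $z+Q_B=-Q_Fz+Q_B(1-z)$ combines photon emission from the lepton and from the boson.

Let $k_h$ and $k_Z$ be the sums of $k_{BF}$ over the $h$ and $Z$ loops. Let $k_0$ and $k_2$ be the sums over the $W$ loops with neutral and doubly charged leptons. Separating the $x\to\infty$ limit of the integral gives
\begin{equation}
\frac{16\pi^2\ah}{m_\mu}=k_h+k_Z-k_0+3k_2+\rho,
\label{eq:ks}
\end{equation}
with
\begin{equation}
\rho=2\sum_{B,F}(\eta_B-1)k_{BF}\int_0^1dz\,\frac{(z+Q_B)(1-z)}{zx+1-z}.
\label{eq:rho}
\end{equation}
The numerator of this integrand has modulus at most one. Each $k_{BF}$ therefore enters $\rho$ with a coefficient no larger than $2|\eta_B-1|\ln x/(x-1)$, which is below $1\%$ for $M_F>7$ TeV.

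Equation~(\ref{eq:couplings}) gives $k_h=-\lambda^{hh}/2$. The off-diagonal gauge couplings are $g_L=g_B(T\xi)_F$ and $g_R^*=-g_B(T^\dagger\chi)_{\bar F}$. For the $Z$ boson $T=T_3$ and $g_B^2/m_B^2=2/v^2$. For the $W$ boson $T=T^\pm=T_1\pm iT_2$ and $g_B^2/m_B^2=1/v^2$. The sums over $F$ may be extended to the light states, because neutrinos contribute nothing and the muon contributes only $\mathcal{O}(\theta^2m_\mu/v^2)$. They then become matrix products,
\begin{align}
v^2k_Z&=-2\,(T_3\chi)^T\cM\,T_3\xi,\nonumber\\
v^2k_0&=-(T^-\chi)^T\cM\,T^+\xi,\nonumber\\
v^2k_2&=-(T^+\chi)^T\cM\,T^-\xi .
\label{eq:products}
\end{align}

Two combinations of these products are fixed by gauge invariance. Differentiating Eq.~(\ref{eq:gauge}) twice at $\alpha=0$ and using $\tau_i^2=1$, we find for each $i$
\begin{equation}
(T_i^2)^T\cM+2\,T_i^T\cM T_i+\cM T_i^2=\tfrac14\,vY .
\end{equation}
We multiply by $\chi^T$ and $\xi$ and use Eq.~(\ref{eq:eigen}):
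\begin{equation}
2(T_i\chi)^T\cM T_i\xi=m_\mu\left(\frac\kappa4-\|T_i\xi\|^2-\|T_i\chi\|^2\right).
\end{equation}
Up to admixtures of size $\theta$, the vector $\xi$ lies in doublets and $\chi$ in singlets. Hence $\|T_i\xi\|^2=1/4+\mathcal{O}(\theta^2)$ and $\|T_i\chi\|^2=\mathcal{O}(\theta^2)$. The case $i=3$ and the sum of the cases $i=1,2$ give
\begin{equation}
k_Z=-\frac{(\kappa-1)m_\mu}{4v^2},\qquad k_0+k_2=2k_Z .
\label{eq:ward}
\end{equation}
These relations belong to the family of tree unitarity sum rules~\cite{LS,CLT,GHW}, which have been used to simplify generic loop amplitudes~\cite{Bishara}. Their counterparts for the Goldstone boson couplings of the effective theory appear in Ref.~\cite{Multi}.

Inserting Eq.~(\ref{eq:ward}) into Eq.~(\ref{eq:ks}) eliminates both the $Z$ loop and the neutral leptons:
\begin{equation}
\frac{16\pi^2\ah}{m_\mu}=-\frac{\lambda^{hh}}{2}+\frac{(\kappa-1)m_\mu}{4v^2}+4k_2+\rho .
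\label{eq:sumrule}
\end{equation}
This is the sum rule announced above. We have not restricted the representations or expanded the heavy mass matrix in $v$. Apart from the small boson mass correction $\rho$, the only term that is not a Higgs coupling of the muon is $k_2$.

Suppose now that there are no doubly charged leptons, so that $k_2=0$. The di-Higgs cross section is the sum of a chirality-flipping part $\sigma_f$ and a chirality-conserving part $\sigma_c$, both given in Appendix~\ref{app:xsec}. For $s\ll M^2$ one has $\sigma_f=|\lambda^{hh}|^2/64\pi$. Neglecting $\rho$, we obtain
\begin{equation}
\sigma_f=\frac{m_\mu^2}{16\pi v^4}\left|\frac{\ah}{a_v}-\frac{\kappa-1}{4}\right|^2,
\label{eq:allorders}
\end{equation}
where the prefactor equals 94 ab.\footnote{If large terms cancel in the sums over $F$, then $\rho$ and the energy dependence can matter. They are retained in Eqs.~(\ref{eq:rho}) and (\ref{eq:sigf}).} The $h\to\mu^+\mu^-$ signal strength is $R=|\kappa|^2$, and the triangle inequality gives a constraint among measurable quantities,
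\begin{equation}
\sigma_f\geq\frac{m_\mu^2}{16\pi v^4}\left(\left|\frac{\ah}{a_v}+\frac14\right|-\frac{\sqrt R}{4}\right)^2 .
\label{eq:Rbound}
\end{equation}
Neither formula assumes that the dimension-six mass operator dominates over mass operators of higher dimension.

In the decoupling limit only the dimension-six operator remains. If $\mLE$ is its total contribution to the muon mass, then~\cite{DHM}
\begin{equation}
\kappa-1=\frac{2\mLE}{m_\mu},\qquad
\lambda^{hh}=\sqrt2v\,\lambda^{hhh}=\frac{3\mLE}{v^2},
\label{eq:dim6}
\end{equation}
and $\sigma_{hhh}=|\lambda^{hhh}|^2s/6144\pi^3$. The sum rule reduces to $\ah=-a_v\mLE/m_\mu$, and therefore
\begin{align}
\sigma_{hh}&=\sigma_*\equiv\frac{36\pi^3|\ah|^2}{m_\mu^2}=39\ {\rm ab}\left|\frac{\ah}{10^{-9}}\right|^2,\label{eq:star}\\
\sigma_{hhh}&=\frac{s\,\sigma_*}{192\pi^2v^2}=68\ {\rm ab}\left|\frac{\ah}{10^{-9}}\right|^2\frac{s}{(10\ {\rm TeV})^2}.\label{eq:star3}
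\end{align}
For $\ah=2.51\times10^{-9}$ we recover the benchmark of Ref.~\cite{DHM}, $\sigma_*=245$ ab. We see that it holds for every decoupling sector without doubly charged leptons.

Two examples illustrate the sum rule beyond dimension six. In the main model of Ref.~\cite{DHM}, with the notation used there and real couplings, let $w=\lambda\bar\lambda v^2/M_LM_E$. To first order in $\lambda_L\lambda_E$, the mass induced by mixing is $\mLE/(1-w)$. Differentiating with respect to $v$ gives
\begin{equation}
\kappa-1=\frac{2\mLE}{m_\mu(1-w)^2},\quad
\lambda^{hh}=\frac{\mLE}{v^2}\frac{3+w}{(1-w)^3}.
\end{equation}
Neglecting $\rho$, we find to all orders in $w$
\begin{equation}
\ah=-a_v\frac{\mLE}{m_\mu}\frac{1+w}{(1-w)^3},\quad
\sigma_f=\sigma_*\left(\frac{1+w/3}{1+w}\right)^2 .
\end{equation}

As a second example, take any number of $\mathbf 2_{-1/2}$ and $\mathbf 1_0$ leptons. Here $Y\xi$ is proportional to the muon Yukawa coupling, so $\lambda^{hh}$ and $\kappa-1$ contain no enhanced terms, and only $\rho$ survives in Eq.~(\ref{eq:sumrule}). This reproduces the vanishing dimension-six dipole studied in Refs.~\cite{AH,Craig,DelleRose}. It also shows that, for $m_B/M\to0$, the one-loop zero persists to all orders in $vY/M$.

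\section{Predictions with Doubly Charged Leptons}

We now allow arbitrary vectorlike leptons and work at leading order in $v/M$. At first order, $\mu_R$ mixes only with $L=\mathbf 2_{-1/2}$ and $L'=\mathbf 2_{-3/2}$, while $\mu_L$ mixes only with $E=\mathbf 1_{-1}$, $\Sigma_0=\mathbf 3_0$ and $\Sigma_1=\mathbf 3_{-1}$~\cite{Kannike}. Each may occur any number of times. If $\chi_1$ and $\xi_1$ are the first-order admixtures in $\chi$ and $\xi$, then
\begin{equation}
\mLE=v\,\chi_1^TY\xi_1=m_1+m_5+m_9 .
\label{eq:split}
\end{equation}
Here $m_1$ collects the blocks of $Y$ that connect $L$ to $E$ or $\Sigma_0$. Similarly, $m_5$ collects those connecting $L'$ to $E$ or $\Sigma_1$, and $m_9$ those connecting $L$ to $\Sigma_1$. Hypercharge forbids an $L'\Sigma_0$ block. In Appendix~\ref{app:k2} we show that $v^2k_2=-m_5-2m_9$, so that
\begin{equation}
\ah=-\frac{a_v}{m_\mu}\,(m_1+5m_5+9m_9).
\label{eq:weights}
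\end{equation}
For single pairs of multiplets these are the known factors $c$~\cite{Guedes,EFT,Daberstiel}, which checks the sum rule. For an earlier discussion of nonminimal models see Ref.~\cite{EFT}.

The blocks of $Y$ are independent parameters. If the field content permits only one of the three terms $m_c$, the rates are those of Eqs.~(\ref{eq:star}) and (\ref{eq:star3}) divided by $c^2$. If it permits two, they can cancel in $\mLE$ without canceling in $\ah$. Checking the three possible pairs of weights shows that this can happen if and only if the sector contains one of the sets
\begin{equation}
\begin{gathered}
\{L,L',E\},\qquad\{L,L',\Sigma_1\},\\
\{L,E,\Sigma_1\},\qquad\{L,\Sigma_0,\Sigma_1\}.
\end{gathered}
\label{eq:sets}
\end{equation}

The cancellation can extend to all energies. Consider $\{L,E,\Sigma_1\}$ with the following terms for the singly charged components, where $\phi=v+h/\sqrt2$:
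\begin{align}
-\mathcal{L}\supset{}&M(\bar L_RL_L+\bar E_RE_L+\bar\Sigma_R\Sigma_L)\nonumber\\
&+y\phi\big[\bar\mu_RL_L+\bar L_R(\Sigma_L\sin\alpha-E_L\cos\alpha)\nonumber\\
&\quad+(\bar\Sigma_R\sin\alpha+\bar E_R\cos\alpha)\mu_L\big]+{\rm h.c.}
\label{eq:model}
\end{align}
Each term is part of a separate gauge invariant operator. We have $m_1=-y^3v^3\cos^2\alpha/M^2$ and $m_9=y^3v^3\sin^2\alpha/M^2$, and thus
\begin{align}
\mLE&=-\frac{y^3v^3}{M^2}\cos2\alpha,\nonumber\\
\ah&=-\frac{m_\mu v\,y^3}{16\pi^2M^2}\,(4-5\cos2\alpha).
\label{eq:modelresult}
\end{align}
The phase of $\ah$ can be chosen freely by rephasing the $\bar\mu_RL_L$ coupling.

At $\alpha=\pi/4$, define $X_\pm=(\Sigma\pm E)/\sqrt2$. Equation~(\ref{eq:model}) then splits into two disconnected parts, one containing $\mu_L$ and $X_+$ and the other containing $\mu_R$, $L$ and $X_-$. In unitary gauge, tree diagrams for annihilation into Higgs bosons involve only $h$ and singly charged leptons. Consequently, apart from terms proportional to the muon Yukawa coupling, the chirality-flipping amplitude vanishes for any number of Higgs bosons at any energy. The dipole moments are nevertheless large: $y=1$ and $M=21.6$ TeV give $|\ah|=10^{-9}$.

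This tuning cannot remove the chirality-conserving amplitude, to which all heavy leptons contribute with the same sign. At low energies this is an instance of the positivity of dimension-eight coefficients~\cite{Adams,Gu}. We now use it to bound $\ah$ in a general sector.

Let $y$ be the largest singular value of the Yukawa matrix of the singly charged leptons, in agreement with its meaning in Eq.~(\ref{eq:model}). We write
\begin{equation}
m_1+5m_5+9m_9=5\mLE+4(m_9-m_1).
\label{eq:rewrite}
\end{equation}
The difference $m_9-m_1$ is obtained from $v\chi_1^TY\xi_1$ by removing the $L'$ components of $\chi_1$ and reversing the signs of the $E$ and $\Sigma_0$ components of $\xi_1$. Neither operation increases the norm, so
\begin{equation}
|\mLE|,\ |m_9-m_1|\ \leq\ yv\,\|\xi_1\|\,\|\chi_1\| .
\label{eq:normbound}
\end{equation}
Next, define
\begin{equation}
D_L=\sum_F\frac{|\ell_F|^2}{M_F^4},\qquad D_R=\sum_F\frac{|r_F|^2}{M_F^4}.
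\label{eq:D}
\end{equation}
Since $\sum_F|\ell_F|^2\leq y^2$, the Cauchy--Schwarz inequality gives
\begin{equation}
\|\xi_1\|^2=v^2\sum_F\frac{|\ell_F|^2}{M_F^2}\leq v^2y\sqrt{D_L},
\end{equation}
and in the same way $\|\chi_1\|^2\leq v^2y\sqrt{D_R}$. In Appendix~\ref{app:xsec} we show that
\begin{equation}
\sigma_c\geq\frac{s^3D_LD_R}{7680\pi\,(1+s/2M^2)^4}.
\label{eq:sigcbound}
\end{equation}
Combining these inequalities,
\begin{equation}
\|\xi_1\|\,\|\chi_1\|\leq v^2y\left(1+\frac{s}{2M^2}\right)\left(\frac{7680\pi\sigma_c}{s^3}\right)^{1/4}.
\label{eq:mixbound}
\end{equation}

Applying Eqs.~(\ref{eq:normbound}) and (\ref{eq:mixbound}) to both terms of Eq.~(\ref{eq:rewrite}), we find
\begin{equation}
\sigma_{hh}\geq\sigma_c\geq\frac{s^3}{7680\pi}\left[\frac{16\pi^2|\ah|}{9m_\mu vy^2(1+s/2M^2)}\right]^4 .
\label{eq:floor}
\end{equation}
This holds for any $s/M^2$. No vectorlike sector with nonzero $\ah$ at leading order in $v/M$ has a vanishing di-Higgs cross section.

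In the decoupling limit we can do better, because $|\mLE|=v^2\sqrt{64\pi\sigma_f}/3$ is measured. Using Eq.~(\ref{eq:mixbound}) only for $m_9-m_1$ gives
\begin{equation}
\frac{16\pi^2|\ah|}{m_\mu}\leq\frac53\sqrt{64\pi\sigma_f}+4vy^2\left(\frac{7680\pi\sigma_c}{s^3}\right)^{1/4}.
\label{eq:sharp}
\end{equation}
All three terms scale as $1/M^2$, and the inequality relates their leading coefficients. Numerically,
\begin{equation}
\frac{|\ah|}{10^{-9}}\leq0.80\sqrt{\frac{\sigma_f}{\rm ab}}+1.31\,y^2\left(\frac{\sigma_c}{\rm ab}\right)^{\frac14}\left(\frac{10\,{\rm TeV}}{\sqrt s}\right)^{\frac32}.
\end{equation}

This bound is optimal. The model of Eq.~(\ref{eq:model}) has $D_L=D_R=y^2/M^4$, and so $\sigma_c=s^3y^4/7680\pi M^8$. The right side of Eq.~(\ref{eq:sharp}) becomes $vy^3(5|\cos2\alpha|+4)/M^2$, and Eq.~(\ref{eq:modelresult}) gives equality for $\pi/4\leq\alpha\leq\pi/2$. Over this interval $|\mLE|$ runs from zero to the maximum allowed by Eqs.~(\ref{eq:normbound}) and (\ref{eq:mixbound}). Thus, at given $y$, equality is reached for every pair $(\sigma_f,\sigma_c)$ that any decoupling sector can produce.

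\section{Predictions with Several Higgs Doublets}

Consider $n$ Higgs doublets $\Phi_j$, in the basis in which only $\Phi_1$ has a vev, together with any vectorlike sector without doubly charged leptons. The new leptons may couple to all doublets, and we assume neither alignment nor CP conservation. We take $m_S^2\ll s\ll M^2$ for all scalar masses $m_S$, and neglect terms proportional to the renormalizable muon Yukawa couplings.

There are $4n-3$ physical real scalar fields $\varphi_A$, where $\varphi_1$ is the fluctuation of $\Phi_1$ along the vev. Integrating out the leptons produces a term $-\bar\mu_R\mu_L\,m(\varphi)$, in which $m(\varphi)$ is a homogeneous cubic polynomial in $\sqrt2v+\varphi_1,\varphi_2,\ldots$. We denote its second and third derivatives in the vacuum by $\lambda_{AB}$ and $\lambda_{ABC}$. Homogeneity implies
\begin{equation}
\lambda_{AB}=\sqrt2v\,\lambda_{1AB}.
\label{eq:euler}
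\end{equation}

By Eq.~(\ref{eq:loop}), a neutral mass eigenstate $S$ contributes $\sum_Fk_{SF}=-\lambda_{SS}/2$ to $16\pi^2\ah/m_\mu$. A charged scalar connects the muon only to neutral leptons, and it contributes $-\sum_Fk_{SF}$. This is the coefficient of $S^+S^-$ in $m(\varphi)$, or $+\lambda_{AA}/2$ for each real component. The sums over neutral and over charged scalars are traces, so they do not depend on scalar mixing.

The derivation of Eq.~(\ref{eq:ward}) applies with $H=\Phi_1$. The gauge bosons therefore contribute $\mLE/2v^2=\lambda_{11}/6$, and altogether
\begin{equation}
\frac{16\pi^2\ah}{m_\mu}=-\frac{\lambda_{11}}3-\frac12\sum_{A\neq1}\epsilon_A\lambda_{AA},
\label{eq:trace}
\end{equation}
where $\epsilon_A=+1$ for neutral and $-1$ for charged fields. In the type-II model of Ref.~\cite{DHM}, the $\lambda_{AA}$ for $H$, $A$ and the two components of $H^\pm$ are $(3,1,1,1)\times\tan^2\beta\,\mLE/v^2$. Equation~(\ref{eq:trace}) then reproduces the factor $1+\tan^2\beta$ given there.

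The chirality-flipping cross sections, summed over all pairs and all triples of physical scalars, are
\begin{equation}
\sigma_{2S}=\sum_{A,B}\frac{|\lambda_{AB}|^2}{64\pi},\qquad
\sigma_{3S}=\sum_{A,B,C}\frac{s\,|\lambda_{ABC}|^2}{6144\pi^3}.
\end{equation}
The unrestricted sums supply the symmetry factors, and they too are independent of scalar mixing. The sum in Eq.~(\ref{eq:trace}) has $4n-4$ terms, so for any $p>0$ the Cauchy--Schwarz inequality gives
\begin{equation}
\left|\frac{16\pi^2\ah}{m_\mu}\right|^2\!\leq\left(\frac19+\frac{n-1}{p}\right)\!\Big(|\lambda_{11}|^2+p\sum_{A\neq1}|\lambda_{AA}|^2\Big).
\label{eq:CS}
\end{equation}
For pairs we take $p=1$. For triples we use Eq.~(\ref{eq:euler}) and take $p=3$, since $\lambda_{1AA}$ occurs in three orderings. The results are
\begin{equation}
\sigma_{2S}\geq\frac{\sigma_*}{9n-8},\qquad
\sigma_{3S}\geq\frac{1}{3n-2}\,\frac{s\,\sigma_*}{192\pi^2v^2}.
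\label{eq:nHDM}
\end{equation}
In a 2HDM, at least $1/10$ of the di-Higgs rate and $1/4$ of the tri-Higgs rate thus remain, for any $\tan\beta$ and any pattern of couplings of the new leptons.

Both bounds can be reached. One copy of $L\oplus E$ generates the operator $(\bar l_L\Phi_i)\mu_R(\Phi_j^\dagger\Phi_k)$ for any chosen $(ijk)$. Independent copies with $(ijk)=(111)$, $(jj1)$ and $(1jj)$, for each $j\geq2$, give a diagonal $\lambda_{AB}$ and no cubic couplings other than $\lambda_{1AA}$. The first operator sets $\lambda_{11}$. The second sets the neutral entries of $\Phi_j$, and the third shifts its neutral and charged entries equally. We can therefore choose $\lambda_{AA}=3\epsilon_A\lambda_{11}/2p$, which gives equality in Eq.~(\ref{eq:CS}).

\section{Discussion and Conclusions}

The link between the muon dipole moments and multi-Higgs production is controlled by the electric charges of the new leptons. If none is doubly charged, the rates in the decoupling limit follow from $|\ah|$ alone, and beyond dimension six the di-Higgs rate follows from $\ah$ and $\kappa$. The present central value of $\Delta a_\mu$ corresponds to $\sigma_*=5.6$ ab, and $|d_\mu|=6\times10^{-23}\,e\,$cm corresponds to 16 ab. These amount to 56 and 160 produced events in 10 ab$^{-1}$.

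It was argued in Ref.~\cite{DHM} that a nonzero $\Delta a_\mu$ without the predicted signals would point to new bosons. Our results give the precise range of this conclusion. It holds in the decoupling limit unless the lepton sector contains one of the four sets in Eq.~(\ref{eq:sets}). The model of Eq.~(\ref{eq:model}) is an exception that has only SM bosons. With $\alpha=\pi/4$, $y=1$ and $|\ah|=10^{-9}$, it gives $\sigma_{hh}\simeq0.23$ ab at $\sqrt s=10$ TeV in place of 39 ab. The rate guaranteed for all sectors is quartic in $|\ah|$, depends on the size of the Yukawa couplings, and can be too small to observe. Such sectors remain targets for $\mu^+\mu^-\to h\gamma$ and for direct production at higher energies~\cite{Buttazzo,Yin,Capdevilla,Paradisi}.

An experimental application requires two further inputs. The first is a treatment of backgrounds. The two parts of the signal can be separated, since at low energies $\sigma_f$ is isotropic and $\sigma_c$ is distributed as $\sin^2\vartheta\cos^2\vartheta$ in the scattering angle. However, the SM has a chirality-conserving one-loop amplitude for this process~\cite{Vasquez}, which interferes with the amplitude that defines $\sigma_c$. Other backgrounds are discussed in Ref.~\cite{Multi}, and some channels in Eq.~(\ref{eq:nHDM}) are also produced by gauge interactions. The second input is radiative corrections, which we have not calculated. For $L\oplus E$ they change the correlation between the dipole moments and the Higgs coupling by about $10\%$ or less~\cite{NLO}.

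\appendix

\section{The doubly charged term at leading order}
\label{app:k2}

Terms containing the renormalizable muon Yukawa coupling are not enhanced, so we set it to zero here. Let $\xi_0$ and $\chi_0$ be the muon directions in the kernel of $\cM_0$, and let $P$ project on the new fields. Expanding Eq.~(\ref{eq:eigen}) in $v$ gives $\xi=\xi_0+\xi_1+\xi_2+\ldots$ with
\begin{equation}
\cM_0\xi_1=-vPY\xi_0,\qquad\cM_0\xi_2=-vPY\xi_1,
\label{eq:pert}
\end{equation}
and the same equations hold for $\chi$. The vector $\chi_1$ has isospin $1/2$, while $\xi_1$ has integer isospin. Hence $\chi_1^T\cM_0\xi_1=0$, and the leading term of $\chi^T\cM\xi$ is $v\chi_1^TY\xi_1$, as stated in Eq.~(\ref{eq:split}).

In the expression for $k_2$ in Eq.~(\ref{eq:products}) we have $T^-\xi_0=T^+\chi_0=0$, and the term of order $v^2$ vanishes by isospin. At order $v^3$,
\begin{align}
-v^2k_2={}&v\,(T^+\chi_1)^TY\,T^-\xi_1+(T^+\chi_2)^T\cM_0T^-\xi_1\nonumber\\
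&+(T^+\chi_1)^T\cM_0T^-\xi_2 .
\end{align}
Gauge invariance gives $(T^\pm)^T\cM_0=-\cM_0T^\pm$. Together with Eq.~(\ref{eq:pert}), this yields
\begin{align}
-vk_2={}&(T^+\chi_1)^TY\,T^-\xi_1+\chi_1^TY\,T^+T^-\xi_1\nonumber\\
&+(T^-T^+\chi_1)^TY\xi_1 .
\label{eq:three}
\end{align}

We evaluate this block by block. The vector $\xi_1$ has charge $-1$. Its $E$ and $\Sigma_0$ components are annihilated by $T^-$, while $T^+T^-=2$ on its $\Sigma_1$ components. The vector $\chi_1$ has charge $+1$ and lies in the conjugates of $L$ and $L'$. Its $L$ components are annihilated by $T^+$, while $T^-T^+=1$ on its $L'$ components.

For $LE$ and $L\Sigma_0$ all three terms in Eq.~(\ref{eq:three}) vanish. For $L\Sigma_1$ only the second survives, and it equals $2\chi_1^TY\xi_1$. For $L'E$ only the third survives, and it equals $\chi_1^TY\xi_1$.

For $L'\Sigma_1$ the hypercharges of the two fields add to $+1/2$. Their Yukawa term therefore contains $H^*$, whose vev has $T_3=+1/2$ and is annihilated by $T^+$. Invariance of this term implies $(T^+\chi_1)^TY\zeta+\chi_1^TY\,T^+\zeta=0$ for any $\zeta$ in $\Sigma_1$. Taking $\zeta=T^-\xi_1$, we see that the first two terms cancel, and the third is again $\chi_1^TY\xi_1$. Summing the blocks gives $v^2k_2=-m_5-2m_9$.

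\section{The $\mu^+\mu^-\to hh$ cross section}
\label{app:xsec}

Heavy lepton exchange in $\mu^-(p_1)\mu^+(p_2)\to h(q_1)h(q_2)$ gives
\begin{align}
\mathcal{A}={}&\frac12\sum_F\bar v\,(r_FP_L+\ell_F^*P_R)\frac{\slashed p_1-\slashed q_1+M_F}{M_F^2-t}\nonumber\\
&\times(\ell_FP_L+r_F^*P_R)\,u+(q_1\leftrightarrow q_2).
\end{align}
Muon exchange and $s$-channel Higgs exchange are suppressed by $m_\mu^2/v^2$ and $m_h^2/s$, respectively. We define
\begin{align}
f(t)&=\frac12\sum_F\frac{\ell_Fr_FM_F}{M_F^2-t},\nonumber\\
d_L&=\sum_F\frac{|\ell_F|^2}{(M_F^2-t)(M_F^2-u)},
\end{align}
and define $d_R$ in the same way with $r_F$ in place of $\ell_F$. The structures $\bar vP_Lu$ and $\bar vP_Ru$ have the coefficient $f(t)+f(u)$ and its complex conjugate. Since $\bar v(\slashed q_1+\slashed q_2)P_{L,R}u=0$, the structures $\bar v\slashed q_1P_{L,R}u$ have the coefficients $-(t-u)d_{L,R}/2$.

These four structures belong to different initial helicities and do not interfere. The squared spinor products are $s$ for the first two and $tu$ for the last two. Including the spin average and the factor for identical bosons, $\sigma=\langle\sum|\mathcal{A}|^2\rangle/128\pi s$, where the brackets denote an average over $\cos\vartheta$. Thus
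\begin{align}
\sigma_f&=\frac{1}{64\pi}\left\langle|f(t)+f(u)|^2\right\rangle,\label{eq:sigf}\\
\sigma_c&=\frac{1}{512\pi s}\left\langle tu\,(t-u)^2(d_L^2+d_R^2)\right\rangle .
\end{align}

With $t,u=-s(1\mp\cos\vartheta)/2$ one finds $\langle tu(t-u)^2\rangle=s^4/30$. Since $2f(0)=-\lambda^{hh}$, the limits for $s\ll M^2$ are
\begin{equation}
\sigma_f=\frac{|\lambda^{hh}|^2}{64\pi},\qquad
\sigma_c=\frac{s^3(D_L^2+D_R^2)}{15360\pi}.
\end{equation}
For general $s$,
\begin{align}
0<(M_F^2-t)(M_F^2-u)&\leq(M_F^2+s/2)^2\nonumber\\
&\leq M_F^4(1+s/2M^2)^2 .
\end{align}
It follows that $d_{L,R}\geq D_{L,R}/(1+s/2M^2)^2$. Using $D_L^2+D_R^2\geq2D_LD_R$, we arrive at Eq.~(\ref{eq:sigcbound}).

\end{document}
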